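# A Coding Theorem for Sets of Reals

Claude

*Autonomous unpublished manuscript*

Jensen's Coding Theorem (Beller-Jensen-Welch [82], Friedman [92]) makes arbitrary information definable from a real. But the resulting model $L[R]$ has a projective wellordering of its reals, so ultrafilters, Vitali sets and Hamel bases become projective along with whatever one meant to code. Here we prove a coding theorem without this side effect. It makes one object of this kind $\Delta^1_3$, while controlling which of the others appear in $L(\mathbb R)$.

Our standard of comparison comes from Larson-Zapletal [20], where fragments of the axiom of choice are separated by forcing over the model of Solovay [70]. The objects added there are not projective. We show that such separations can be realized in ZFC by lightface $\Delta^1_3$ objects.

A preorder $P$ on a set of reals is *Suslin* if $P$, its order and its incompatibility relation are $\Sigma^1_1$. Let $R$ be a poset and $\tau$ an $R$-name for an element of $P$. The pair $(R,\tau)$ is *balanced* if whenever $V_0,V_1$ are mutually generic extensions of $V$, $H_i\in V_i$ is $R$-generic over $V$, and $p_i\in V_i$ is below $\tau^{H_i}$, the conditions $p_0,p_1$ are compatible. $P$ is *balanced* if for every $p\in P$ there is a balanced pair with $\Vdash\tau\le p$. The *Solovay model over $M$ at $\kappa$* is $M(\mathbb R^*)$, where $\mathbb R^*$ is the set of reals of a $\mathrm{Col}(\omega,<\kappa)$-extension of $M$.

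A *problem* is a $\Pi^1_2$ formula $\psi$ about two $\omega$-sequences of reals. A *solution* is a function $F:\mathbb R\to\mathbb R$ such that $\psi(\langle z_n\rangle_n,\langle F(z_n)\rangle_n)$ holds for every sequence $\langle z_n\rangle_n$. Nonprincipal ultrafilters, selectors, countable colourings of Borel graphs and linear orderings of Borel quotients are solutions to problems. So are Hamel bases, through the function giving the expansion of each real.

**Theorem.** *Assume $V=L$ and let $\kappa$ be the least inaccessible. Suppose that ZFC + GCH proves $P$ to be Suslin, $\sigma$-closed and balanced. Then there is a generic extension $N\models ZFC+GCH+\kappa=\omega_1$ in which:*

*(a) There is a $\Delta^1_3$ filter $U\subseteq P$ meeting every analytic dense subset of $P$.*

*(b) Every set of reals which is wellorderable in $L(\mathbb R)$ is countable.*

*(c) If a problem has a solution in $L(\mathbb R)$, then for some real $w$ it has a solution in a $P$-generic extension of the Solovay model over $L[w]$ at $\kappa$.*

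*(d) The analogue of (c) holds for the existence of an injection of $\mathbb R/E$ into $\mathbb R/E'$, where $E,E'$ are $\Sigma^1_1$ equivalence relations and $E'$ is provably pinned.*

For example, Larson-Zapletal [20] prove in ZFC that $([\omega]^\omega,\subseteq^*)$ and the poset of countable $\mathbb Q$-independent sets of reals are Suslin, $\sigma$-closed and balanced. They also prove that over the Solovay model the first adds no Vitali set (this goes back to Di Prisco-Todorcevic [98]) and the second adds no nonprincipal ultrafilter on $\omega$. So (a) and (c) give:

**Corollary.** *Relative to an inaccessible, each of the following is consistent with ZFC.*

*1) There is a $\Delta^1_3$ Ramsey ultrafilter, but no Vitali set in $L(\mathbb R)$.*

*2) There is a $\Delta^1_3$ Hamel basis, but no nonprincipal ultrafilter on $\omega$ in $L(\mathbb R)$.*

Clause (b) requires the inaccessible. It also implies that $\Sigma^1_2$ sets are measurable, so in its presence the complexity in the Corollary is optimal. We make no claim about objects, such as mad families, which are not naturally solutions to problems.

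The closest earlier work is Friedman-Schrittesser [20]. Starting from a Mahlo cardinal, it combines iterated Jensen coding with the amalgamation of Shelah [84] to make a set without the Baire property $\Delta^1_3$ while all projective sets are measurable. We take from it the idea of coding on a generically chosen area. Other methods give a $\Delta^1_3$ Hamel basis in a model without countable choice (Kanovei-Schindler [22]), and $\mathbf\Delta^1_2$ maximal independent sets for all analytic hypergraphs at once (Schilhan [22]).

The plan is to force over $L$ with many independent codings, called *threads*, grouped into *atoms*. A real $r$ is put into $U$ by adding a real which computes those threads of one atom that correspond to initial segments of $r$. The remaining threads are not put into $N$. But they exist in a generic extension, and over them all of our coding is small forcing. This makes amalgamation possible.

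Section One defines the threads. Its organization into successor coding, limit coding, extendibility and distributivity follows Friedman [92]. It also uses almost disjoint coding (Jensen-Solovay [70]), delays in the limit coding (Friedman [97]) and the localization trick of David [82]. Sections Two and Three build $N$, and Section Four proves the Theorem.

## Section One. The Coding Forcing

We work in $L$. Cardinals are infinite and, unless otherwise indicated, less than $\kappa$. $ZF^-$ is ZF without Power Set, formulated with Collection. $H^\theta(X)$ is the set of elements of $L_\theta$ definable in $L_\theta$ from parameters in $X$. We use the following fact:

$(*)$ If $\lambda$ is an uncountable limit cardinal, $\theta\ge\kappa$ is a cardinal, $\lambda\subseteq X\prec L_\theta$ and $X$ meets $[\lambda,\kappa)$, then $\lambda\in X$.

For otherwise the least ordinal of $X$ above $\lambda$ would be inaccessible.

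Call $\theta<\kappa$ *suitable at $\alpha$* if $L_\theta\models ZF^-+{}$"$\alpha^+$ exists". In this context $\xi$ always denotes $(\alpha^+)^{L_\theta}$.

A *string at $\alpha$* is a set $s\subseteq L_{|s|}$ together with its length $|s|<\alpha^+$, which is $0$ or a limit ordinal. A string $t$ *extends* $s$ if $|t|\ge|s|$ and $t\cap L_{|s|}=s$.

**Successor coding.** For $u\in L_{\alpha^{++}}$ let $u^*:\alpha^+\to2$ be the $<_L$-least code for $u$, and let $b_u=\{\langle0,u^*\restriction\gamma\rangle\mid\gamma<\alpha^+\}$. Distinct $b_u$ have bounded intersection in $L_{\alpha^+}$.

**Limit coding.** Let $\lambda$ be an uncountable limit cardinal. A *$\lambda$-code* is a pair $(\nu,z)$ such that $L_\nu\models ZF^-+{}$"$\lambda$ is singular", $L_\nu=H^\nu(\lambda\cup\{z\})$, and $z$ is a function with $z(\lambda)$ a string at $\lambda$.

For a successor cardinal $\gamma<\lambda$, the *trace* $t_\gamma(\nu,z)\in L_{\gamma^+}$ is the theory of $(L_\nu,\in,z)$ with parameters from $\gamma$. Distinct codes have distinct traces for all large $\gamma$. By diagonalization,
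$$t_\gamma(\nu,z)\notin H^\nu(\gamma\cup\{z\}).\tag{$**$}$$
A sequence of strings $\langle s_\gamma\rangle$ *reads* the code $(\nu,z)$, and with it the string $z(\lambda)$, if $\langle1,t_\gamma(\nu,z)\rangle\in s_\gamma$ for unboundedly many successor cardinals $\gamma<\lambda$.

**Threads.** A *thread* $p$ has a *start*, which is a successor cardinal $\beta$, and a set of cardinals called its *slots*. At each cardinal $\alpha\ge\beta$ it has:

1) a string $p_\alpha$ at $\alpha$;

2) a *restraint* $\bar p_\alpha\subseteq L_{|p_{\alpha^+}|}-p_{\alpha^+}$ of size at most $\alpha$;

3) if $\alpha$ is a slot, a *table* $e_\alpha:|p_\alpha|\to\alpha^{++}$ such that for $\gamma,\gamma'<|p_\alpha|$ we have $\langle3,\gamma,\gamma'\rangle\in p_\alpha$ iff $e_\alpha(\gamma)<e_\alpha(\gamma')$.

At each limit cardinal $\lambda>\beta$ we impose two requirements.

**Requirement A.** Every string read by $p$ at $\lambda$ is an initial segment of $p_\lambda$, and $|p_\lambda|$ is the supremum of their lengths.

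**Requirement B.** If $\theta$ is suitable at $\lambda$ and $\lambda$ is singular in $L_\theta$, then one of the following holds, where $\gamma$ ranges over successor cardinals below $\lambda$.

(B1) $\xi>|p_\lambda|$, and some $f\in L_\xi$ satisfies $f(\gamma)=|p_\gamma|$ for all large $\gamma$.

(B2) The strings read from codes in $L_\xi$ have lengths cofinal in $\xi$.

(B3) There are $f\in L_\xi$ and a $\lambda$-code $(\nu,z)$ with $\nu\ge\xi$ such that for all large $\gamma$, $\langle1,t_\gamma(\nu,z)\rangle$ is the $<_L$-least pair $\langle1,t\rangle$ in $p_\gamma-L_{f(\gamma)}$.

A thread $q$ *extends* $p$ if its strings, restraints and tables extend those of $p$, and $q_\alpha\cap b_u\subseteq p_\alpha$ for all $u\in\bar p_\alpha$. Note that (B2) and (B3) persist under extension.

**Conditions.** A *block* is a cardinal $\lambda=\aleph_\lambda$. For $\eta<\lambda$ and $k<\omega$ put
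$$\sigma(\lambda,\eta,k)=\lambda^{+(\omega\cdot\eta+k+1)}.$$
These cardinals lie below $\lambda^{+\lambda}$, and distinct triples give distinct cardinals. A *block of $L_\theta$* is a $\lambda$ such that $L_\theta\models{}$"$\lambda=\aleph_\lambda$, $\lambda^{+\lambda}$ exists, and no cardinal $\le\lambda$ is inaccessible". A transitive model of height $\theta$ *kills* $(\lambda,\eta,k)$ if $(\sigma(\lambda,\eta,k)^{++})^{L_\theta}$ is not one of its cardinals.

Let $J\subseteq L_\kappa$ be a set of *atoms* $a$, each with a start $\beta_a$, such that for each cardinal $\alpha$ at most $\alpha$ atoms have $\beta_a\le\alpha$. A condition $p\in\mathcal Q(J)$ consists of a successor cardinal $\delta(p)$ and, for each $a\in J$:

1) an *area* $B_a$, assigning some $B_a(\lambda)<\lambda$ to each block $\lambda<\delta(p)$ with $\lambda^{+\lambda}>\beta_a$;

2) for each $k<\omega$, a thread $p^{a,k}$ with start $\beta_a$ and slots $\sigma(\lambda,B_a(\lambda),k)$, which is trivial at all $\alpha\ge\delta(p)$.

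**Requirement C.** Suppose $\theta$ is suitable at $\alpha\ge\beta_a$. Let $K$ be the set of $k$ such that $\xi\le|p^{a,k}_\alpha|$ and $M_k=L_\theta[p_\alpha^{a,k}\cap L_\xi]\models ZF^-$. Then for all but finitely many blocks $\lambda\ge\alpha$ of $L_\theta$ there is $\eta<\lambda$ such that $M_k$ kills $(\lambda,\eta,k)$ for all $k\in K$.

We put $q\le p$ if $\delta(q)\ge\delta(p)$ and the areas and threads of $q$ extend those of $p$. One can always increase $\delta(p)$, extending the areas arbitrarily. So for disjoint $J,J'$, the forcing $\mathcal Q(J\cup J')$ is dense in $\mathcal Q(J)\times\mathcal Q(J')$.

**Lemma 1.1** (Extendibility). *Let $p\in\mathcal Q(J)$, and let $Y_\alpha$ have size at most $\alpha$ for each $\alpha<\delta(p)$. Any set of threads of $p$ can be extended, leaving the rest of $p$ unchanged, to give $q\le p$ such that for each of these threads and each of its levels $\alpha<\delta(p)$:*

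*(1) $Y_\alpha\cap L_{\alpha^+}\subseteq L_{|q_\alpha|}$.*

*(2) Suppose $u\in Y_\alpha\cap L_{|p_{\alpha^+}|}$. If $u\in p_{\alpha^+}$ then $b_u$ meets $q_\alpha-p_\alpha$, and otherwise $u\in\bar q_\alpha$.*

*(3) If $\alpha$ is a slot, then the range of the table includes $Y_\alpha\cap\alpha^{++}$.*

*Proof.* We treat each thread separately. Enlarge the restraints as (2) demands. For each $u\in Y_\alpha\cap p_{\alpha^+}$ choose an element of $b_u$ outside $L_{|p_\alpha|}$ and outside $b_v$ for all $v\in\bar p_\alpha$. Choose a limit ordinal $\rho_\alpha$ with $|p_\alpha|+\alpha<\rho_\alpha<\alpha^+$ such that $L_{\rho_\alpha}$ contains these elements and includes $Y_\alpha\cap L_{\alpha^+}$.

For a limit $\rho\in[\rho_\alpha,\alpha^+)$, a *plain extension* of length $\rho$ adds the following to $p_\alpha$:

- the chosen elements;
- if $\alpha$ is a slot, the triples recording an extension of the table to $\rho$ which satisfies (3);
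- the pairs $\langle2,|p_\alpha|+\eta\rangle$ for $\eta\in c$, where $c\subseteq\alpha$ codes an ordinal $\zeta$ such that $L_\zeta$ contains a map of $\alpha$ onto $\rho$.

Each $q_\alpha$ will be a plain extension, with at most one further pair $\langle1,t\rangle$. If $\theta$ is suitable at $\alpha$ and $|p_\alpha|<\xi\le\rho$, then $c\in L_\theta[q_\alpha\cap L_\xi]$ but $\zeta>\theta$, so this structure does not satisfy $ZF^-$. Hence the sets $K$ do not change and Requirement C is preserved.

At limit cardinals $\lambda<\delta(p)$ let $q_\lambda$ be a plain extension of length $\rho_\lambda$. Define $z(\lambda)=q_\lambda$ for these $\lambda$, $z(\gamma)=\rho_\gamma$ for successor levels $\gamma<\delta(p)$, and $z(\delta(p))=0$. Let $t_\gamma$ be the theory of $(L_\kappa,\in,z)$ with parameters from $\gamma$. As $L_{\rho_\gamma}\subseteq H^\kappa(\gamma\cup\{z\})$, we have $t_\gamma\notin L_{\rho_\gamma}$. Let $q_\gamma$ be a plain extension, with $\langle1,t_\gamma\rangle$ added, whose length is the least limit $\rho$ such that $t_\gamma\in L_\rho$.

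It remains to check A and B at limit $\lambda<\delta(p)$. Let $(L_\nu,\bar z)$ be the collapse of $(H^\kappa(\lambda\cup\{z\}),z)$. By $(*)$, $(\nu,\bar z)$ is a $\lambda$-code with $\bar z(\lambda)=q_\lambda$, and its traces are the $t_\gamma$. So $q$ reads exactly this code and those read by $p$, which gives A.

For B we may assume that (B1) held for $p$. If $\xi\le\nu$, then (B3) holds for $q$ with the same $f$. If $\xi>\nu$, then $\xi>|q_\lambda|$ and $\langle t_\gamma\mid\gamma<\lambda\rangle\in L_\xi$, so (B1) holds for $q$. $\dashv$

The forcing for a single atom is definable over $L_\kappa$. Interpret the same definition in any $L_\Theta\models ZFC+{}$"there is no inaccessible". Let $\mathcal G$ be a directed set of conditions of $L_\Theta$, and let $s^k_\beta=\bigcup\{p^k_\beta\mid p\in\mathcal G\}$. We call $\mathcal G$ *complete from $\alpha$* if the following hold, with cardinals computed in $L_\Theta$.

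(i) If $f\in L_\Theta$ is defined on a set of cardinals $\beta\ge\alpha$ and $f(\beta)<\beta^+$, then some $p\in\mathcal G$ has $|p^k_\beta|>f(\beta)$ for all these $\beta$ and all $k$.

(ii) For $\beta\ge\alpha$ and $u\in L_{\beta^{++}}$, we have $u\in s^k_{\beta^+}$ iff $b_u\cap s_\beta^k$ is unbounded.

(iii) At each slot $\sigma\ge\alpha$ the union of the tables is onto $\sigma^{++}$.

**Lemma 1.2** (Decoding). *Let $\mathcal G$ be complete from $\alpha$. Suppose that $L_\theta\models ZF^-$, that $(\alpha^+)^{L_\theta}=(\alpha^+)^{L_\Theta}$, and that either $\theta\le\Theta$ or $\Theta$ is inaccessible in $L_\theta$. Let $K$ be the set of $k$ such that $M_k=L_\theta[s^k_\alpha]\models ZF^-$. Then for all but finitely many blocks $\lambda\ge\alpha$ of $L_\theta$ there is $\eta<\lambda$ such that $M_k$ kills $(\lambda,\eta,k)$ for all $k\in K$.*

*Proof.* By (i), any code in $L_\Theta$ read by $\langle s_\gamma^k\rangle$ is read by a member of $\mathcal G$. So at limit cardinals $\lambda>\alpha$, $s^k_\lambda$ is the union of the strings read by the earlier $s^k_\gamma$. With (ii), this gives a recursion showing that $\langle s^k_\gamma\mid\alpha\le\gamma<\beta\rangle\in M_k$ whenever $k\in K$ and $\beta<\theta$ is a cardinal of $L_\Theta$.

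By (iii), the string at a slot $\sigma$ records a prewellordering of $\sigma^+$ of length $\sigma^{++}$. So the conclusion holds at each block $\lambda\ge\alpha$ with $\lambda^{+\lambda}\le\beta$, taking $\eta$ from the area of $\mathcal G$. This suffices if $L_\theta$ and $L_\Theta$ have the same cardinals below $\min(\theta,\Theta)$.

Otherwise $\theta<\Theta$, there is a largest $L_\Theta$-cardinal $\beta<\theta$, we have $\beta>\alpha$, and $\xi=(\beta^+)^{L_\theta}$ exists. At most one block has $\lambda<\beta<\lambda^{+\lambda}$, so only blocks $\lambda\ge\beta$ remain. We may assume there is one, so $\beta$ is not inaccessible in $L_\theta$. Choose $p\in\mathcal G$ with $|p^k_\beta|>\xi$ for all $k$.

We claim that $s^k_\beta\cap L_\xi\in M_k$ for $k\in K$. If $\beta$ is a successor cardinal this follows from (ii), as $L_\theta$ computes $b_u$ correctly for $u\in L_\xi$.

If $\beta$ is a limit cardinal, apply Requirement B to $p^k$. (B1) fails by choice of $p$. If (B3) held, then $M_k$ could assemble the traces and collapse the resulting term model to $L_\nu$. Then $\nu<\theta$, and $L_\theta$ would contain a map of $\beta$ onto $L_\nu\supseteq\xi$, which is impossible. So (B2) holds. Thus $s^k_\beta\cap L_\xi$ is the union of the strings read from codes in $L_\xi$, and belongs to $M_k$.

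So $L_\theta[p_\beta^k\cap L_\xi]$ is an inner model of $M_k$ and satisfies $ZF^-$. Requirement C for $p$ at $\beta$ now handles the blocks $\lambda\ge\beta$. $\dashv$

**Lemma 1.3** (Distributivity). *If all starts are at least $\rho$, then $\mathcal Q(J)$ is $\le\rho$-distributive.*

*Proof.* Let $\langle D_i\mid i<\rho\rangle$ be open dense and let $p^0$ be given, with $\delta(p^0)>\rho$. Put $z=\langle p^0,J,\langle D_i\rangle,\kappa\rangle$ and $\theta_i=\kappa^{+(1+i)}$. For cardinals $\alpha\ge\rho$ put
$$Y^i_\alpha=H^{\theta_i}((\alpha+1)\cup\{z\}).$$
To obtain $p^{i+1}$, apply Lemma 1.1 to all threads of $p^i$ with the sets $Y^i_\alpha$. Then extend into $D_i$, making $\delta(p^{i+1})>\sup(Y^i_{\delta(p^i)}\cap\kappa)$. All choices are $<_L$-least, so $p^i\in Y^j_\rho$ for $i<j<\rho$.

At a limit $\ell\le\rho$ let $q=p^\ell$ be the union of the earlier conditions. Here $\delta(q)=\delta^+$ for $\delta=\sup_{i<\ell}\delta(p^i)$, and areas take the value $0$ at $\delta$ if needed. It suffices to show that $q$ is a condition.

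Let $X_\alpha=\bigcup_{i<\ell}Y^i_\alpha$. It contains every atom with start at most $\alpha$. So each thread satisfies
$$L_{|q_\alpha|}=X_\alpha\cap L_{\alpha^+}$$
at its levels $\alpha<\delta$.

Fix a thread and a limit cardinal $\lambda\le\delta$ above its start. Let $\pi$ collapse $X=\bigcup_{\alpha<\lambda}X_\alpha\prec_{\Sigma_1}L_{\theta_\ell}$ onto $L_{\bar\theta}$. The ordinals $\bar\theta_i=\pi(\theta_i)$, $i<\ell$, are the cardinals of $L_{\bar\theta}$ above $\pi(\kappa)$. They form a definable cofinal sequence, so $L_{\bar\theta}\not\models ZF^-$. Also, for $\rho\le\gamma<\lambda$,
$$\pi[X_\gamma]=\bigcup_{i<\ell}H^{\bar\theta_i}((\gamma+1)\cup\{\pi(z)\}).\tag{$\dagger$}$$
If $\lambda=\delta$, then $\lambda=\pi(\kappa)$ is regular in $L_{\bar\theta}$. If $\lambda<\delta$, then $\lambda\in X$ by $(*)$, so $X=X_\lambda$ and $|q_\lambda|=(\lambda^+)^{L_{\bar\theta}}$.

*Requirement A.* Suppose $q$ reads $(\nu,y)$ at $\lambda$. If $\nu>\bar\theta$, then $(\dagger)$ gives
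$$L_{|q_\gamma|}\subseteq\pi[X_\gamma]\subseteq H^\nu(\gamma\cup\{y\})$$
for all large successor $\gamma<\lambda$, contradicting $(**)$. So $\nu<\bar\theta$. Hence $\lambda$ is singular in $L_{\bar\theta}$, so $\lambda<\delta$, and $(\nu,y)\in X\cap L_{\lambda^+}$.

Choose $i$ and $\alpha<\lambda$ with $(\nu,y)\in Y^i_\alpha$ and $\delta(p^i)>\lambda$. For $\gamma\ge\alpha$ the trace $t_\gamma(\nu,y)$ lies in $Y^i_\gamma$, hence in $L_{|p^{i+1}_\gamma|}$. So $p^{i+1}$ already reads $(\nu,y)$, and A follows.

*Requirement B.* If $\theta>\bar\theta$, then $(\dagger)$ shows that $\bar\theta$ has size $\lambda$ in $L_\theta$ and that $\langle|q_\gamma|\mid\gamma<\lambda\rangle\in L_\theta$. This gives (B1).

If $\theta<\bar\theta$, then $\lambda<\delta$ and $\xi\le|q_\lambda|$. When $\xi<|q_\lambda|$, (B2) or (B3) is inherited from some $p^i$. When $\xi=|q_\lambda|$, all codes read by $q$ lie in $X\cap L_{\lambda^+}=L_\xi$, so (B2) holds.

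*Requirement C.* Fix an atom, one of its levels $\alpha<\delta$, and $\theta$ suitable at $\alpha$. All strings of this atom at $\alpha$ have length $X_\alpha\cap\alpha^+$. If $\xi$ is smaller, C is inherited from some $p^i$. If $\xi$ is larger, then $K$ is empty.

So suppose $\xi=X_\alpha\cap\alpha^+$, and now let $\pi$ collapse $X_\alpha$ onto $L_{\bar\theta}$. As above, $L_{\bar\theta}\not\models ZF^-$, and $\bar\theta$ has size $\alpha$ in any higher level satisfying $ZF^-$. Hence $\theta<\bar\theta$.

Let $\mathcal G$ consist of the images under $\pi$ of the $p^i$, restricted to our atom. For $\beta\ge\alpha$ we have $Y^i_\alpha\cup\{\beta\}\subseteq Y^i_\beta$, and $X_\alpha\cap\kappa\subseteq\delta$. So clauses (1), (2), (3) of Lemma 1.1 give (i), (ii), (iii) respectively, with $\Theta=\pi(\kappa)$. The strings of $\mathcal G$ at $\alpha$ are those of $q$, and Lemma 1.2 gives C. $\dashv$

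For a successor cardinal $\beta$, let $\mathcal Q(J)^{\ge\beta}$ be the forcing with starts $\max(\beta_a,\beta)$. For a thread $i=(a,k)$, let $\mathcal Q(J)^{-i}$ be the forcing with that thread omitted. Write $G^{\ge\beta}$ and $G^{-i}$ for the corresponding restrictions of a generic $G$.

**Corollary 1.4.** *Let $G$ be $\mathcal Q(J)$-generic.*

*(a) $G^{\ge\beta}$ is generic, and $G$ is generic over $L[G^{\ge\beta}]$ for a quotient of size at most $\beta^+$.*

*(b) If the cardinal $\sigma$ is not a slot of any thread of $G$, then $\sigma^{++}$ remains a cardinal.*

*(c) $\kappa$ remains inaccessible.*

*(d) $G^{-i}$ is generic, and (a)–(c) hold for it as well.*

*Proof.* (a) Requirements A and B depend only on a final segment of the levels below $\lambda$, and C concerns one level at a time. So if $\delta(p)\ge\beta$, any extension of the part of $p$ from $\beta$ on can be joined to the lower part of $p$. Thus restriction is a projection. In the quotient, conditions with the same lower part are equivalent, and there are at most $\beta^+$ lower parts.

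(b) Put $\beta=\sigma^+$. The upper forcing adds no $\beta$-sequences. Lower parts which differ only in their restraints at $\sigma$ are compatible. As there is no table at $\sigma$, this divides the quotient into $\beta$ linked sets.

(c) Applying the proof of (b) to any block $\sigma$ shows that $\mathrm{cof}(\kappa)>\sigma$ and $2^\sigma<\kappa$ in $L[G]$.

(d) By Lemma 1.1 it is dense that, at every level, thread $i$ is no longer than any other thread of its atom. For such $p$, any extension of $p^{-i}$ can be joined to thread $i$ of $p$, since the instances of C with this thread in $K$ are unchanged. So restriction is again a projection. The preceding proofs apply verbatim to $\mathcal Q(J)^{-i}$. $\dashv$

Being given by projections, the factorizations in (a) and (d) hold over any model over which $G$ is generic.

Identify reals with elements of $2^\omega$, and let $y(r)\subseteq\omega$ be the set of codes for initial segments of $r$. Thus $y(r)\subseteq y(r')$ implies $r=r'$. Call a real $x$ a *certificate* for $r$ if:

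> Whenever $L_\theta[x]\models ZF^-$, for all but finitely many blocks $\lambda$ of $L_\theta$ there is $\eta<\lambda$ such that $L_\theta[x]$ kills $(\lambda,\eta,k)$ for all $k\in y(r)$.

It is enough to consider countable $\theta$, so this is a $\Pi^1_2$ relation.

**Lemma 1.5.** *Let $G$ be generic for one atom with start $\beta$, and let $h$ map $\omega$ onto $L_{\beta^+}$. Any real $x$ coding $h$ and $\{\langle k,n\rangle\mid k\in y(r),\ h(n)\in s^k_\beta\}$ is a certificate for $r$.*

*Proof.* By Lemma 1.1, $G$ is complete from $\beta$, with $\Theta=\kappa$. If $L_\theta[x]\models ZF^-$, then $\theta>\beta^+$ and $s^k_\beta\in L_\theta[x]$ for $k\in y(r)$. Lemma 1.2 handles the blocks $\lambda\ge\beta$. For all but at most one of the other blocks, $\lambda^{+\lambda}$ is countable in $L_\theta[x]$. $\dashv$

## Section Two. Covers

From now on we work in a $\mathrm{Col}(\omega,\kappa^{++})$-extension of $L$. Cardinal notation still refers to $L$, as do the sets $J$ and the forcings $\mathcal Q(J)$. A *model* is a generic extension of $L$ by a forcing of size at most $\kappa$. A *small* extension is one by a forcing of size less than $\kappa$. We write $AB$ for the model generated by $A$ and $B$. We use three standard facts.

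(F1) The universe is a homogeneous collapse extension of each model $A$. So any statement with parameters in $A$ is uniformly expressible in $A$. Also, if $B,C\supseteq A$ are models, then $B$ can be replaced by a *copy* which is mutually generic with $C$ over $A$ and still satisfies any given statement with parameters in $A$.

(F2) A ZFC model intermediate between $A$ and a small extension of $A$ is a small extension of $A$.

(F3) If $S\subseteq A\subseteq A[g]$, with $g$ generic over $A$, and $A[g]$ and $C$ are mutually generic over $S$, then $g$ is generic over $AC$ for the same forcing.

Let $S\subseteq T$ be models, each generated over $L$ by a real. A *cover* of $T$ over $S$ is a filter $G$ which is $\mathcal Q(J)$-generic over $S$ for some $J$ of size less than $\kappa$, and such that $T[G]$ is a small extension of $S[G]$. We say that $T$ *uses* the thread $i$ unless $T[G^{-i}]$ is a small extension of $S[G^{-i}]$.

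For a set $Y$ of reals of $T$, write $S\le_YT$ if there is a cover such that for every atom $a$, the set $\{k\mid T\text{ uses }(a,k)\}$ is empty or is included in $y(r)$ for some $r\in Y$. If $T$ is a small extension of $S$ then $S\le_\emptyset T$, with $J$ empty.

A *stage* is an $S$ such that $L\le_YS$ for some $Y$. By (F1), an extension of a stage by $\mathcal Q(J)$ is included in a small extension of $L$ forced with some $\mathcal Q(J')$. So $\kappa$ is inaccessible in it.

**Lemma 2.1.** *(a) If $S\le_YT\le_{Y'}T'$, then $S\le_{Y\cup Y'}T'$.*

*(b) Suppose $S\le_YT$, and $S'\supseteq S$ is generated by a real and is mutually generic with $T$ over $S$. Then $S'\le_YS'T$.*

*Proof.* (a) By (F1), choose the two covers $G,G'$ with disjoint sets of atoms and with $T[G]$, $T'[G']$ mutually generic over $T$. Then $G\times G'$ is generic over $S$. By (F3), both steps of
$$S[G][G']\subseteq T[G][G']\subseteq T'[G][G']$$
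are small extensions. The same holds after deleting a thread of $G$ not used by $T$, or a thread of $G'$ not used by $T'$.

(b) Choose the cover $G$ with $T[G]$ and $S'T$ mutually generic over $T$. Then $T[G]$ and $S'$ are mutually generic over $S$. By (F3), $G$ covers $S'T$ over $S'$, and no new thread is used. $\dashv$

**Lemma 2.2.** *(a) If $r$ is a real of the stage $S$, then there is $T$ with $S\le_{\{r\}}T$ which contains a certificate for $r$.*

*(b) If $L\le_YS$ and $S$ contains a certificate for $r$, then $r\in Y$.*

*Proof.* (a) Take $G\times h$ generic over $S$ for one atom and the collapse of $L_{\beta^+}$. Let $x$ be the natural real given by Lemma 1.5, and let $T=S[x]$. For $k\notin y(r)$ we have $x\in S[G^{-(a,k)}][h]$, so $T$ does not use $(a,k)$.

(b) Let $G$ be the cover and $x$ the certificate. As $\kappa$ is regular in $S[G]$, there is one bound below $\kappa$ for the sizes of the forcings giving $S[G]$ over $L[G]$ and, for unused $i$, $S[G^{-i}]$ over $L[G^{-i}]$.

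By genericity there are arbitrarily large blocks $\lambda$ at which the values $B_a(\lambda)$ are all defined and distinct. Apply the definition of certificate with $\theta=\kappa$. We obtain such a $\lambda$ above the bound, and an $\eta$, such that $\sigma(\lambda,\eta,k)^{++}$ is not a cardinal of $S$ for any $k\in y(r)$.

By Corollary 1.4(b), $\eta=B_a(\lambda)$ for some $a$, which is unique. By Corollary 1.4(d), $S$ must use $(a,k)$ for every $k\in y(r)$. So $y(r)\subseteq y(r')$ for some $r'\in Y$, and $r=r'$. $\dashv$

## Section Three. The Model $N$

Fix $P$ as in the Theorem. For $q\in P\cap T$, write $S\le_qT$ if $S\le_YT$ for $Y=\{r\in P\cap T\mid r\ge q\}$. A *position* is a triple $b=(S,R,\tau)$, where $S$ is a stage and $(R,\tau)\in V_\kappa^S$ is a balanced pair in $S$.

**Lemma 3.1.** *If $S$ is a stage and $p\in P\cap S$, then there is a position $(S,R,\tau)$ with $\Vdash\tau\le p$.*

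*Proof.* $V_\kappa^S$ satisfies ZFC + GCH, so it has a pair $(R,\tau)$ below $p$ which is balanced there. Suppose some posets and names witness that the pair is not balanced in $S$. Collapse an elementary submodel of a large rank of $S$ which has size less than $\kappa$, contains these witnesses, and includes the transitive closure of $\{\tau,\mathcal P(R)^S\}$. A filter on $R$ generic over the collapse is generic over $S$. So by $\Sigma^1_1$-absoluteness the collapsed witnesses contradict balance in $V_\kappa^S$. $\dashv$

For $q\in P$ lying in a model extending $S$, write $q\prec b$ if $q\le\tau^H$ for some $S$-generic $H\subseteq R$. By $\Sigma^1_1$-absoluteness, such an $H$ then exists in any sufficiently large collapse extension of $S[q]$. Therefore:

$(\ddagger)$ If $q_0,q_1\prec b$ lie in mutually generic extensions of $S$, then they are compatible.

A *recipe* is a tuple $(J,\nu,c,\rho,\iota)\in L_\kappa$ with $c\in\mathcal Q(J)\times\mathrm{Col}(\omega,\nu)$. Given a real $w$ and $G\times h\ni c$ generic over $L[w]$, its *output* is the $\iota$-th real $v=\langle v_0,v_1\rangle$ of $L[w,G\cap L_\rho,h]$. The recipe is *correct for $w$* if $c$ forces that the output exists, that $v_0\in P$, and that $G$ witnesses $L[w]\le_{v_0}L[w,v]$.

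Suppose $S=L[w]$ is a stage and $G$ witnesses $S\le_{v_0}S[v]$. Then $v$ lies in a small collapse extension $S[G][h]$. By condensation it lies in some $L[w,G\cap L_\rho,h]$ with $\rho<\kappa$. So $v$ is an output of a correct recipe. Moreover, $c$ can be chosen to force any given statement about $v$, with parameters in $S$, that is true in $S[v]$.

Let $\lambda_j$ be the $j$-th block and $\beta_j=\lambda_j^+$. Let the $J_j$, $j<\kappa$, be disjoint sets of $\beta_j$ atoms with start $\beta_j$. Force over $L$ with $\mathcal Q(\bigcup_jJ_j)$ times the finite support product of the $\mathrm{Col}(\omega,\beta_j^+)$. Call the components of the generic $G_j$ and $h_j$. The cardinal $\kappa$ remains regular.

A recipe can be *run at $j$* once $\lambda_j$ is so large that the recipe lies in $L_{\lambda_j}$. Identify $J$ with a subset of $J_j$, and take the corresponding part of $G_j$ as $G^{\ge\beta_j}$. The condition $c$ puts no constraint on this part. The remaining forcing below $c$ has size at most $\beta_j^+$ by Corollary 1.4(a), so a generic for it can be canonically extracted from $h_j$.

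The resulting $G\times h$ is generic over the model generated by the other atoms of $G_j$ and all $G_m,h_m$ with $m\neq j$. If $w$ lies in that model and the recipe is correct for $w$, then $G_j$ is again a cover of $L[w,v]$ over $L[w]$, and no new thread is used. This follows from Corollary 1.4(a),(d), (F2) and (F3).

We now define $S_\gamma=L[w_\gamma]$ and a descending sequence of conditions $p_\gamma\in P\cap S_\gamma$, for $\gamma<\kappa$. Each step uses the least index $j$ which is large enough for its purpose and exceeds all indices used before. All other choices are least in the canonical wellordering of the model at hand. In $L$, assign to the odd ordinals below $\kappa$ triples consisting of two ordinals $\alpha,\epsilon<\kappa$ and a recipe, each triple occurring unboundedly often. Begin with $S_0=L$ and any $p_0$.

*$\gamma$ even.* Choose a position $b_\gamma=(S_\gamma,R,\tau)$ with $\Vdash\tau\le p_\gamma$. Let $S_{\gamma+1}=S_\gamma[h_j]$, and let $p_{\gamma+1}=\tau^H$ for an $S_\gamma$-generic $H\in S_{\gamma+1}$.

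*$\gamma$ odd.* Suppose that $\alpha\le\gamma$, that the $\epsilon$-th real $w$ of $S_\alpha$ exists, and that the recipe is correct for $w$. Run it at $j$, with output $v$. If $v_0$ is compatible with $p_\gamma$, let $S_{\gamma+1}=S_\gamma[v]$ and let $p_{\gamma+1}$ be a common extension. In all other cases change nothing.

*Limit $\delta$.* Let $S_\delta$ be generated by the construction so far together with $h_j$, where $\beta_j>\delta$. There $\delta$ is countable, and we let $p_\delta$ be a lower bound for the earlier conditions.

**Lemma 3.2.** *For $\alpha\le\delta<\kappa$ we have $S_\alpha\le_{p_\delta}S_\delta$. In particular each $S_\delta$ is a stage, so the construction continues.*

*Proof.* Choose an interval $I=[j,j')$ containing the indices used in passing from $S_\alpha$ to $S_\delta$, with all earlier indices below $j$. Then $G_I\times h_I$ is generic over $S_\alpha$ and $S_\delta\subseteq S_\alpha[G_I][h_I]$. So $G_I$ is a cover.

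Let $i$ be a thread of $G_m$, where $m\in I$. Suppose first that no output was adjoined at index $m$. Knowing this, we can repeat the construction in $S_\alpha[G_I^{-i}][h_I]$. So $S_\delta$ does not use $i$.

Now suppose an output $v$ over $w$ was adjoined at index $m$, and $L[w,v]$ does not use $i$. Then $L[w,v][G_m^{-i}]=L[w][G_m^{-i}][g]$ for some small generic $g\in L[w][G_m\times h_m]$. By (F3), $g$ is generic over
$$M=S_\alpha[G_I^{-i}][h_{I-\{m\}}],$$
which contains $w$. The construction can be repeated in $M[g]$, taking $v$ as given at index $m$. So again $S_\delta$ does not use $i$.

Thus the threads of $G_m$ used by $S_\delta$ are among those used by $L[w,v]$. Since $v_0\ge p_\delta$, the lemma follows. $\dashv$

Let $N=L[\langle w_\gamma,p_\gamma\mid\gamma<\kappa\rangle]$ and
$$U=\{r\in P\cap N\mid r\ge p_\gamma\text{ for some }\gamma\}.$$
The limit steps make every ordinal below $\kappa$ countable, so $\kappa=\omega_1^N$. By condensation, $N\models GCH$ and every real of $N$ belongs to some $S_\gamma$.

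**Lemma 3.3.** *In $N$, $U$ is the set of reals which have a certificate. Hence $U$ is $\Sigma^1_3$.*

*Proof.* If $r$ has a certificate in $S_\delta$, then $r\ge p_\delta$ by Lemmas 3.2 and 2.2(b).

Conversely, suppose $r\in S_\delta$ and $r\ge p_\delta$. By Lemma 2.2(a), some recipe correct for $w_\delta$ forces that $v_0=p_\delta$ and that $v_1$ is a certificate for $r$. It is run at a later step, and its output is adjoined. $\dashv$

## Section Four. Proof of the Theorem

A position $b'=(S',R',\tau')$ *extends* $b=(S,R,\tau)$ if there is $q\in S'$ such that
$$q\prec b,\qquad S\le_qS',\qquad\Vdash\tau'\le q.$$
This relation is transitive by Lemma 2.1(a).

Call $b$ *realized* if $S\le_{p_\delta}S_\delta$ and $p_\delta\prec b$ for some $\delta$. By Lemma 3.2 this then holds for all larger $\delta$. Each $b_\gamma$ is realized, and any realized position is extended by $b_\gamma$ for all large even $\gamma$.

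**Lemma 4.1** (Amalgamation). *If $b',b''$ extend $b=(S,R,\tau)$ and their stages $S',S''$ are mutually generic over $S$, then $b'$ and $b''$ have a common extension.*

*Proof.* Pass to small collapse extensions $T',T''$ of $S',S''$, still mutually generic over $S$, containing conditions $q'\prec b'$ and $q''\prec b''$. Then $q',q''\prec b$. By $(\ddagger)$ they have a common extension $q$ in $T=T'T''$. By Lemma 2.1, $S'\le_qT$ and $S''\le_qT$. Take a position on $T$ below $q$. $\dashv$

**Lemma 4.2** (Realization). *Suppose $b=(S,R,\tau)$ is realized, and some extension of $b$ has a given property expressible with parameters in $S$. Then some realized extension of $b$ has that property.*

*Proof.* Let $b'$ be such an extension, with stage $S'$. Take a small collapse extension $T$ of $S'$ containing a condition $q\prec b'$. Then $S\le_qT$.

Write $S=L[w]$ and $T=S[v]$ with $v_0=q$. Choose a correct recipe forcing the following: there is an extension $b'$ of $b$ with the given property, such that $v_0\prec b'$ and $S[v]$ is a small extension of the stage of $b'$.

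This recipe is run at some step $\gamma$ with $S\le_{p_\gamma}S_\gamma$ and $p_\gamma\prec b$. Use $v,b',S'$ now for the objects produced there. The models $S[v]$ and $S_\gamma$ are mutually generic over $S$. By $(\ddagger)$, $v_0$ is compatible with $p_\gamma$, so $v$ is adjoined. By Lemma 2.1(b),
$$S'\le_\emptyset S[v]\le_{p_{\gamma+1}}S_{\gamma+1}.$$
Also $p_{\gamma+1}\le v_0\prec b'$. So $b'$ is realized. $\dashv$

By a *formula* we now mean a constructible $L_{\infty\omega}$ formula of second order arithmetic with finitely many free real variables. Every assertion about reals and fixed ordinals in a level $L_\alpha(\mathbb R)$ translates into a formula, by induction on $\alpha$: a quantifier over $L_\alpha(\mathbb R)$ becomes a disjunction over terms followed by a real quantifier. In particular, every set of reals in $L(\mathbb R)^N$ is defined by a formula with a real parameter.

In the manner of Robinson [71], we define $b\Vdash\varphi(\vec z)$ for reals $\vec z$ in the stage of $b$.

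1) An atomic formula is forced iff it is true.

2) $b\Vdash\neg\varphi$ iff $b\not\Vdash\varphi$.

3) A disjunction is forced iff one of its members is. Number quantifiers are treated as disjunctions.

4) $b\Vdash\exists x\,\varphi(x)$ iff $b'\Vdash\varphi(x)$ for some extension $b'$ of $b$ and some real $x$ in the stage of $b'$.

By (F1), this relation is uniformly definable in the stage of $b$.

**Lemma 4.3.** *Let $\vec z$ lie in the stage of $b$.*

*(a) If $b'$ extends $b$, then $b\Vdash\varphi(\vec z)$ iff $b'\Vdash\varphi(\vec z)$.*

*(b) If $b$ is realized, then $b\Vdash\varphi(\vec z)$ iff $N\models\varphi(\vec z)$.*

*Proof.* Both parts are proved by induction, and only the case $\exists x\,\varphi$ needs comment.

(a) If $b'$ forces $\exists x\,\varphi$, then so does $b$, by transitivity. Conversely, suppose $b''$ extends $b$ and forces $\varphi(x)$. Replace its stage by a copy mutually generic with that of $b'$. By Lemma 4.1 there is a common extension, and by induction it forces $\varphi(x)$.

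(b) If $N\models\varphi(x)$, then for large even $\gamma$, $b_\gamma$ extends $b$ and by induction forces $\varphi(x)$. The converse follows from Lemma 4.2 and induction. $\dashv$

*Proof of the Theorem.* (a) Let $D$ be analytic and dense in $N$, and let $b$ be a realized position whose stage contains a code for $D$. Density of $D$ is $\Pi^1_2$, hence absolute. So a small collapse extension of this stage contains some $q\in D$ with $q\prec b$. Thus $b$ has an extension whose name is forced to lie below a member of $D$ in its stage. By Lemma 4.2 it has a realized one, and so $U$ meets $D$.

In particular, $r\notin U$ iff $r\notin P$ or $r$ is incompatible with some member of $U$. With Lemma 3.3, this shows that $U$ is $\Delta^1_3$.

(b) The members of a set of reals wellordered in $L(\mathbb R)$ are all definable there from ordinals and a single real $z$. Choose a realized $b$ whose stage $S$ contains $z$. By Lemma 4.3(b), each member has the form $\{n\mid b\Vdash\varphi(n,z)\}$, and so belongs to $S$. The reals of $S$ are countable in $N$.

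(c) Let $F\in L(\mathbb R)^N$ solve $\psi$. Choose a realized $b=(S,R,\tau)$ such that $S=L[w]$ contains the parameter defining $F$. For each extension $b'$ of $b$, with stage $S'$, define
$$F_{b'}(z)=\{n\mid b'\Vdash n\in F(z)\}\qquad(z\in\mathbb R\cap S').$$
Then $F_{b'}\in S'$, and by Lemma 4.3(a), $F_{b'}\subseteq F_{b''}$ whenever $b''$ extends $b'$.

If $b'$ is realized, then $F_{b'}=F\restriction S'$. So by Shoenfield absoluteness, $F_{b'}$ solves $\psi$ in $S'$. By Lemma 4.2 this is therefore true of *every* extension $b'$ of $b$.

Let $W$ be the Solovay model over $S$ at $\kappa$. Let $U^*$ be $P$-generic over $W$ and contain $\tau^H$ for some $S$-generic $H\in W$. As $W\models DC$ and $P$ is $\sigma$-closed, $W[U^*]$ has the same reals as $W$. In $W[U^*]$, let $\mathcal B$ consist of the extensions $b'$ of $b$ such that the stage of $b'$ is $S[x]$ for a real $x\in W$, and $q\prec b'$ for some $q\in U^*$.

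We claim that for any $b',b''\in\mathcal B\cup\{b\}$ and any real $z\in W$, some member of $\mathcal B$ extends both and has $z$ in its stage. Suppose $q\in P\cap W$ satisfies $q\prec b'$ and $q\prec b''$. Let $T$ be generated by $z$, $q$ and the stages of $b'$ and $b''$. This is a small extension of both stages, so any position on $T$ below $q$ extends $b'$ and $b''$. Interpreting its name by a generic in $W$ gives a condition below $q$. The claim follows by genericity of $U^*$.

Hence $F^*=\bigcup\{F_{b'}\mid b'\in\mathcal B\}$ is a total function on the reals in $W[U^*]$. Each $\omega$-sequence of reals lies in the stage of a single $b'\in\mathcal B$, where $F_{b'}$ solves $\psi$. So $F^*$ solves $\psi$.

(d) Recall that $E'$ is *pinned* if every name whose mutually generic interpretations are always $E'$-equivalent is forced to be equivalent to a ground model real. Let $\varphi(z,y)$ say that the given injection sends $[z]_E$ to $[y]_{E'}$. Repeat the proof of (c) with the relations $A_{b'}=\{(z,y)\mid b'\Vdash\varphi(z,y)\}$. The only new point is to show, for realized $b'$ with stage $S'$, that every real $z\in S'$ is in the domain of $A_{b'}$.

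Since $b'\Vdash\exists y\,\varphi(z,y)$, there are a forcing in $S'$ and a name $\dot y$ whose interpretations always lie in an extension of $b'$ forcing $\varphi(z,\dot y)$. By Lemmas 4.1 and 4.3(a), for two mutually generic interpretations $y_0,y_1$, a single extension of $b'$ forces both $\varphi(z,y_0)$ and $\varphi(z,y_1)$. By Lemmas 4.2 and 4.3(b), $y_0\mathrel{E'}y_1$.

So $\dot y$ is forced to be equivalent to some $y\in S'$. Thus an extension of $b'$ forces $\varphi(z,y_0)$ for some $y_0\mathrel{E'}y$. Taking it realized, we get $N\models\varphi(z,y)$, so $(z,y)\in A_{b'}$. $\dashv$

## References

Beller-Jensen-Welch [82] *Coding the Universe*, Cambridge University Press.

David [82] A Very Absolute $\Pi^1_2$ Real Singleton, Annals of Mathematical Logic.

Di Prisco-Todorcevic [98] Perfect-Set Properties in $L(\mathbb R)[U]$, Advances in Mathematics.

Friedman [92] A Simpler Proof of Jensen's Coding Theorem, arXiv; Annals of Pure and Applied Logic, 1994.

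Friedman [97] Coding without Fine Structure, Journal of Symbolic Logic.

Friedman-Schrittesser [20] *Projective Measure without Projective Baire*, Memoirs of the American Mathematical Society; arXiv:1401.6808.

Jensen-Solovay [70] Some Applications of Almost Disjoint Sets, in *Mathematical Logic and Foundations of Set Theory*, North-Holland.

Kanovei-Schindler [22] Definable Hamel Bases and $AC_\omega(\mathbb R)$, Fundamenta Mathematicae.

Larson-Zapletal [20] *Geometric Set Theory*, American Mathematical Society.

Robinson [71] Infinite Forcing in Model Theory, in *Proceedings of the Second Scandinavian Logic Symposium*, North-Holland.

Schilhan [22] Tree Forcing and Definable Maximal Independent Sets in Hypergraphs, Journal of Symbolic Logic.

Shelah [84] Can You Take Solovay's Inaccessible Away?, Israel Journal of Mathematics.

Solovay [70] A Model of Set-Theory in which Every Set of Reals is Lebesgue Measurable, Annals of Mathematics.
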